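\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand*{\mc}[1]{\mathcal{#1}}
\newcommand*{\CC}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
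\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Beauville's Conjecture for Symplectic and Orthogonal Bundles]{Beauville's Conjecture on Direct Images for Symplectic and Orthogonal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a finite cover of smooth complex curves with an involution over $Y$. Line bundles in translates of the Prym variety give rise to symplectic and orthogonal bundles on $Y$. We show that the general bundle obtained in this way is stable whenever $Y$ has genus at least two. The cover is not assumed to be general. This is the symplectic and orthogonal analogue of a conjecture of Beauville. We also prove semistability of suitable twists by an arbitrary maximal torus, for simply connected groups without factors of type $F_4$ or $G_2$.
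\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{Motivation}
Let $f:X\to Y$ be a finite morphism of smooth projective curves, and suppose that $Y$ has genus $g\ge 2$. Beauville conjectured that the direct image of a general bundle on $X$ is stable (\cite{Bea00}, \cite[Conjecture 6.5]{Bea06}). He proved this for \'etale covers and for covers whose degree is small compared with $g$. Coskun, Larson and Vogt proved it for a general cover in any component of the Hurwitz space \cite{CLV}. The difficulty lies in the special covers, for which the conjecture is listed as open in \cite{CLV26}.

The direct image of a line bundle is the simplest instance of abelianization, and the same question arises for other structure groups. For symplectic and orthogonal groups, $X$ carries an involution over $Y$ and the line bundle moves only in a translate of the Prym variety. For a general spectral curve in the cotangent bundle of $Y$, stability of the general bundle so obtained is part of the theory of Hitchin's integrable systems \cite{Hit87,Hit07} (see also \cite{BNR}). Abelianization along unramified Weyl group covers was studied by Lange and Pauly \cite{LP}. A statement about general points of the Jacobian gives no information here, because the Prym variety has large codimension.

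Our main result, Theorem \ref{thm:main}, answers the question for all covers that occur in these constructions: the general symplectic bundle, and the general orthogonal bundle of even or odd rank, is stable. Moreover, the degrees of its isotropic subbundles are at most $(1-g)/2$ in the symplectic case and at most $1-g$ in the orthogonal case.

The symplectic case follows from a result about an arbitrary abelian subvariety $B$ of the Jacobian of $X$ that contains the pullback of the Jacobian of $Y$. If $2\dim B\ge g_X+2$, then a general direct image of degree zero is stable along every translate of $B$ (Theorem \ref{thm:subtorus}). This bound on the dimension is sharp.

If one asks only for semistability, the cover may be singular or reducible. We prove such a statement in every genus for the simply connected groups of types $A$, $B$, $C$, $D$ and $E$ (Theorem \ref{thm:twist}).

We do not settle Beauville's original conjecture for vector bundles of arbitrary degree, and we do not prove stability for the exceptional groups.

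\subsection*{Outline}
A subbundle of large degree contains a large family of line subsheaves of degree $1-g$. We recall this in Section \ref{sec:prelim}. The use of Brill--Noether theory in this problem goes back to \cite{Bea00}.

In Section \ref{sec:subtorus} we prove a statement of Petri type along abelian subvarieties. We count special divisors through the canonical divisors that contain them, a classical device (compare \cite{Mum74} for Prym varieties and \cite{AH,DF} for abelian varieties in Brill--Noether loci). Section \ref{sec:classical} contains the main theorem. For orthogonal bundles we count isotropic sections through their norms.

Section \ref{sec:twists} treats arbitrary tori. It uses the Frenkel--Kac construction in the simply laced case and Mumford's elementary modifications \cite{Mum71} in types $B$ and $C$. Section \ref{sec:examples} discusses sharpness and two applications.

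\subsection*{Notation and Conventions}
We work over $\CC$. Curves are smooth, projective and connected. A curve $X$ has genus $g_X$, canonical bundle $K_X$, Jacobian $J_X$ and symmetric products $X^{(d)}$. We write $g:=g_Y$. A \emph{general} point is a point in a suitable dense Zariski open subset. A set of negative dimension is empty. The positive part of a real number $x$ is denoted by $x_+$. Symplectic and orthogonal forms on bundles over $Y$ take values in $\mc{O}_Y$.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Direct Images}
Let $f:X\to Y$ be a finite morphism of curves and set $\omega_f:=K_X\otimes f^*K_Y^{-1}$. The trace $\tr_f:f_*\omega_f\to\mc{O}_Y$ is a split surjection, since its composition with the pullback of differentials is multiplication by $\deg f$. For every vector bundle $E$ on $X$ it induces an isomorphism
\begin{equation}\label{eq:duality}
 (f_*E)^\vee\cong f_*(E^\vee\otimes\omega_f)\,.
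\end{equation}

The homomorphism $f^*:J_Y\to J_X$ has finite kernel. Its codifferential is $\tr_f:H^0(K_X)\to H^0(K_Y)$. The image of the differential of the Abel--Jacobi map $X^{(d)}\to\Pic^d(X)$ at a divisor $D$ has annihilator $H^0(K_X(-D))\subset H^0(K_X)$ (see \cite[Chapter IV, \S1]{ACGH}).

\subsection{Line Subsheaves}
For a vector bundle $E\neq0$ on $Y$ we consider the closed set
\[
 W(E):=\{N\in\Pic^{g-1}(Y)\mid H^0(E\otimes N)\neq0\}\,.
\]
Note that $\chi(E\otimes N)=\deg E$ for $N\in \Pic^{g-1}(Y)$. The following is a well known consequence of the theorem of Fulton and Lazarsfeld \cite{FL}.

\begin{lemma}\label{lem:W}
Let $Z\subset\Pic^{g-1}(Y)$ be an irreducible closed subset with $\dim Z\ge(1-\deg E)_+$. Then $Z\cap W(E)$ is non-empty, of dimension at least $\dim Z-(1-\deg E)_+$.
\end{lemma}
\begin{proof}
If $\deg E\ge1$, then $W(E)=\Pic^{g-1}(Y)$. Otherwise choose a reduced divisor $D$ of large degree and a Poincar\'e bundle normalized at a point of $Y$. The restriction maps
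\[
 H^0(E(D)\otimes N)\to H^0\bigl((E(D)\otimes N)_{|D}\bigr)
\]
form a homomorphism of vector bundles $\mc{A}\to\mc{B}$ on $\Pic^{g-1}(Y)$. It fails to be injective exactly on $W(E)$, and the expected codimension of this locus is $1-\deg E$.

The bundle $\mc{B}$ is a sum of algebraically trivial line bundles. A filtration of $E$ with quotients of rank one shows that $\mc{A}$ is an iterated extension of Picard bundles, whose duals are ample. Hence $\mc{A}^\vee\otimes\mc{B}$ is ample. Under this hypothesis the degeneracy locus meets every projective subvariety whose dimension is at least the expected codimension \cite{FL}. The dimension estimate holds for any non-empty degeneracy locus.
\end{proof}

\section{Direct Images Along Abelian Subvarieties}
\label{sec:subtorus}
In this section we fix a finite morphism $f:X\to Y$ and an abelian subvariety $B\subset J_X$ containing $A:=f^*J_Y$. We also fix an arbitrary $B$-coset $Z\subset\Pic(X)$, and we set
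\[
 e:=2\dim B-g_X\,,\qquad m:=\min\{g,e\}\,.
\]

\subsection{Stability Along a Coset}
The main result of this section is the following.

\begin{theorem}\label{thm:subtorus}
Suppose $m\ge0$. Let $L\in Z$ be general and set $V:=f_*L$.
\begin{enumerate}
\item If $\deg V=0$, then every subbundle $0\neq F\subsetneq V$ satisfies $2\deg F\le1-m$. In particular, $V$ is semistable, and it is stable for $m\ge2$.
\item If $0<|\deg V|\le m$, then $V$ is stable.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $B=J_X$ is the situation considered in \cite{Bea00}, and we claim no novelty for the stability assertions in that case. What matters here is that $B$ may be a proper subvariety and that $Z$ need not be a general coset.
\end{remark}

\subsection{A Statement of Petri Type}
\begin{definition}
For $L\in Z$ let $\Sigma(L)$ be the set of all $N\in\Pic^{g-1}(Y)$ for which there are non-zero sections
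\[
 s\in H^0(L\otimes f^*N)\,,\qquad t\in H^0(K_X\otimes L^{-1}\otimes f^*N^{-1})
\]
with $\tr_f(st)=0$.
\end{definition}

\begin{proposition}\label{prop:petri}
For general $L\in Z$ we have $\dim\Sigma(L)\le g-e-1$.
\end{proposition}
\begin{proof}
The bundles $L\otimes f^*N$ with $L\in Z$ and $N\in\Pic^{g-1}(Y)$ form a $B$-coset $Z'\subset\Pic^d(X)$. We may assume $d\ge0$. For fixed $L$ they form a fiber of $Z'\to Z'/A$, and this fiber is general if $L$ is general. Let $u:X^{(d)}\to\Pic^d(X)$ be the Abel--Jacobi map. Denote by $T_A\subset T_B\subset H^1(\mc{O}_X)$ the tangent spaces of $A$ and $B$, and by $T_B^\perp\subset T_A^\perp\subset H^0(K_X)$ their annihilators.

Call $D\in u^{-1}(Z')$ \emph{exceptional} if $H^0(K_X(-D))\cap T_B^\perp\neq0$. This is a closed condition. A canonical divisor has only finitely many effective subdivisors, and $\dim T_B^\perp=g_X-\dim B$. Thus, the exceptional divisors form a set of dimension at most $g_X-\dim B-1$. Those lying over a general point of $Z'/A$ form a set of dimension at most
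\begin{equation}\label{eq:exceptional}
 (g_X-\dim B-1)-(\dim B-g)=g-e-1\,.
\end{equation}

Let $U\subset u^{-1}(Z')$ be the open subscheme of non-exceptional divisors. For $D\in U$ we have
\[
 \im(du_D)+T_B=H^1(\mc{O}_X)\,.
\]
So $u$ is transverse to $Z'$ at $D$, the scheme $U$ is smooth, and $du_D(T_DU)=\im(du_D)\cap T_B$. We apply generic smoothness to $U\to Z'/A$. For every $D\in U$ over a general point of $Z'/A$ it gives $T_B\subset\im(du_D)+T_A$. Therefore $\im(du_D)+T_A=H^1(\mc{O}_X)$, that is,
\begin{equation}\label{eq:transverse}
 H^0(K_X(-D))\cap\ker(\tr_f)=0\,.
\end{equation}

Now let $L$ be general and $N\in\Sigma(L)$, with sections $s$ and $t$ as in the definition. Since $X$ is irreducible, $st\neq0$. Hence $D:=\dv(s)$ violates \eqref{eq:transverse} and must be exceptional. For given $L$, the divisor $D$ determines $N$ up to finitely many choices. The claim follows from \eqref{eq:exceptional}.
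\end{proof}

\subsection{Proof of Theorem \ref{thm:subtorus}}
Let $L$ be as in Proposition \ref{prop:petri}, let $0\neq F\subsetneq V$ be a subbundle and set $Q:=V/F$. We claim that
\begin{equation}\label{eq:key}
 (1-\deg F)_++(1+\deg Q)_+>m\,.
\end{equation}
Suppose that this fails. We apply Lemma \ref{lem:W} to $F$. Then we apply it to $Q^\vee$ and the image of a largest component of $W(F)$ under $N\mapsto K_Y\otimes N^{-1}$. As $m\le g$, the set
\[
 S:=\{N\in W(F)\mid K_Y\otimes N^{-1}\in W(Q^\vee)\}
\]
is non-empty, of dimension at least $g-m\ge g-e$.

For $N\in S$ choose non-zero sections $s$ of $F\otimes N$ and $t$ of $Q^\vee\otimes K_Y\otimes N^{-1}$. By \eqref{eq:duality} they are sections of $L\otimes f^*N$ and of $K_X\otimes L^{-1}\otimes f^*N^{-1}$, and their natural pairing is $\tr_f(st)$. This pairing vanishes because $Q^\vee$ annihilates $F$. Hence $S\subset\Sigma(L)$, which contradicts Proposition \ref{prop:petri}. This proves \eqref{eq:key}.

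(i) Here $\deg Q=-\deg F$, so \eqref{eq:key} reads $2(1-\deg F)_+\ge m+1$. This is the asserted inequality.

(ii) Set $j:=\deg V$ and assume that the slope of $F$ is at least that of $V$. If $j>0$, then $\deg F\ge1$ and $\deg Q\le j-1$. If $j<0$, then $\deg Q\le-1$ and $\deg F\ge j+1$. In both cases the left-hand side of \eqref{eq:key} is at most $|j|\le m$, a contradiction. \qed

\section{Symplectic and Orthogonal Bundles}
\label{sec:classical}
We describe the bundles attached to a cover with an involution and prove that the general one is stable. The constructions are those of Hitchin \cite{Hit87,Hit07}, except that we do not require $X$ to be a spectral curve.

\subsection{Bundles from Prym Varieties}
Let $f:X\to Y$ be finite and let $\sigma\neq\operatorname{id}$ be an involution of $X$ with $f\circ\sigma=f$. We write $f=h\circ\pi$ with
\[
 \pi:X\to C:=X/\sigma\,,\qquad h:C\to Y\,.
\]
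Let $R$ be the ramification divisor of $\pi$, let $2\delta$ be its degree, and set $R_C:=\pi_*R$. Define the line bundle $\eta$ by $\pi_*\mc{O}_X=\mc{O}_C\oplus\eta^{-1}$. We have $g_X=2g_C-1+\delta$, so the Prym variety $P$ of $\pi$ has dimension
\[
 p:=g_C-1+\delta\,.
\]
Every fiber of the norm map $\Nm:\Pic(X)\to\Pic(C)$ consists of one $P$-coset if $\delta>0$, and of two if $\delta=0$ \cite{Mum74}.

\begin{definition}\label{def:sp}
Let $L\in\Nm^{-1}(\omega_h\otimes\eta)$. Then $\det(\pi_*L)\cong\omega_h$. The \emph{symplectic bundle associated with $L$} is $f_*L$ with the form $(s,s')\mapsto\tr_h(s\wedge s')$.
\end{definition}

\begin{definition}\label{def:even}
Suppose $\delta=0$ and let $L\in\Nm^{-1}(\omega_h)$. The \emph{even orthogonal bundle associated with $L$} is $f_*L$ with the quadratic form $s\mapsto\tr_h(\Nm s)$.
\end{definition}

Both forms are non-degenerate by \eqref{eq:duality}, applied to $h$.

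The construction in odd rank requires that $h$ be unramified at the points of $R_C$ and that $\Delta:=h_*R_C$ be reduced. We fix a line bundle $\Lambda$ with $\Lambda^2\cong\mc{O}_Y(\Delta)$. For $L\in\Nm^{-1}(\omega_h)$ consider $V_0:=f_*L\oplus\Lambda^{-1}$ with the quadratic form
\[
 q(s,c):=\tr_h(\Nm s)-c^2\,.
\]
It is non-degenerate outside $\Delta$. At a point of $R_C$ with local coordinate $z$, the norm form is a unit multiple of $a^2-zb^2$. Hence the dual of $V_0$ with respect to $q$ is
\[
 V_0^\vee=f_*(L(R))\oplus\Lambda\,.
\]
At each point of $\Delta$, the quotient $V_0^\vee/V_0$ is a plane with a non-degenerate residue form. It contains two isotropic lines, and their preimages are the self-dual lattices between $V_0$ and $V_0^\vee$.

\begin{definition}\label{def:odd}
An \emph{odd orthogonal bundle associated with $L$} is any of the $2^{2\delta}$ bundles $V$ with $V_0\subset V\subset V_0^\vee$ on which $q$ is regular and non-degenerate.
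\end{definition}

A symplectic or orthogonal bundle is \emph{stable} if all its non-zero isotropic subbundles have negative degree. For the structure groups $\Sp(2r)$ and $\SO(n)$, $n\ge3$, this is the stability of the corresponding principal bundle in the sense of \cite{Ram}.

\begin{theorem}\label{thm:main}
Suppose $g\ge2$. In the situation of Definition \ref{def:sp}, \ref{def:even} or \ref{def:odd}, let $L$ be general in any component of the given fiber of the norm map. Then every bundle $V$ associated with $L$ is stable. More precisely:
\begin{enumerate}
\item In the symplectic and the even orthogonal case, every subbundle $0\neq F\subsetneq V$ satisfies $\deg F\le(1-g)/2$. In particular, $V$ is stable as a vector bundle.
\item In both orthogonal cases, every isotropic subbundle $F\neq0$ satisfies $\deg F\le1-g$.
\end{enumerate}
\end{theorem}

\subsection{Isotropic Sections}
We consider the two orthogonal cases together. Let
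\[
 I\subset\Nm^{-1}(\omega_h)\times\Pic^{g-1}(Y)
\]
be the constructible set of pairs $(L,N)$ for which there are sections
\[
 s\in H^0(L(R)\otimes f^*N)\,,\qquad c\in H^0(\Lambda\otimes N)\,,
\]
not both zero, with $\tr_h(\Nm s)=c^2$. In the even case $R$, $R_C$ and $\Delta$ are zero, and we put $c=0$. The set $I$ does not depend on the choice of the isomorphism $\Nm L\cong\omega_h$, since $s$ can be rescaled.

\begin{proposition}\label{prop:isotropic}
For $g\ge2$ we have $\dim I\le p$.
\end{proposition}
\begin{proof}
For $N\in\Pic^{g-1}(Y)$ let $U_N$ be the kernel of
\[
 \tr_h:H^0(C,\omega_h(R_C)\otimes h^*N^2)\to H^0(Y,N^2(\Delta))\,.
\]
The points of $R_C$ lie in different fibers of $h$, and $h$ is unramified at these points. So a section with a pole on $R_C$ has a trace with a pole on $\Delta$. It follows that $U_N$ is the kernel of the split surjection $H^0(\omega_h\otimes h^*N^2)\to H^0(N^2)$. With $\alpha:=K_Y\otimes N^{-2}\in J_Y$, the Riemann--Roch theorem gives
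\[
 \dim U_N=g_C-g+h^0(C,h^*\alpha)-h^0(Y,\alpha)\,.
\]
Thus $\dim U_N=g_C-g$ for $N$ outside a finite set $\Phi$, and $\dim U_N\le g_C-g+1$ for $N\in\Phi$.

Let $M$ be the space of triples $(N,w,c)$ with
\[
 0\neq w\in H^0(\omega_h(R_C)\otimes h^*N^2)\,,\qquad \tr_h(w)=c^2\,,
\]
modulo the scaling $(w,c)\mapsto(\lambda^2w,\lambda c)$, $\lambda\in\CC^*$. We show that $\dim M\le p$.

First suppose $c\neq0$. The divisor of $c$ is a point of $Y^{(g-1+\delta)}$, and it determines $N$. For fixed $c$, the section $w$ lies in an affine space over $U_N$. The triples with $N\notin\Phi$ therefore contribute at most
\[
 (g-1+\delta)+(g_C-g)=p
\]
parameters. For $N\in\Phi$ the divisor of $c$ lies in one of finitely many complete linear systems. These are proper subvarieties of $Y^{(g-1+\delta)}$ because $g\ge2$. We get at most $(g-2+\delta)+(g_C-g+1)=p$ parameters.

Now suppose $c=0$, so that $w$ defines a line in $U_N$. The triples with $N\notin\Phi$ contribute at most $g+(g_C-g-1)\le p$ parameters. Those with $N\in\Phi$ contribute at most $g_C-g\le p$.

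Finally, let $(L,N)\in I$ with sections $s$ and $c$. Then $s\neq0$, since otherwise $c=0$ as well. So $(N,\Nm s,c)$ defines a point of $M$. We have $\pi_*\dv(s)=\dv(\Nm s)$, so this point leaves only finitely many possibilities for $\dv(s)$. Together with $N$, the divisor of $s$ determines $L$. Hence $\dim I\le\dim M\le p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(i) Set $B:=P+f^*J_Y$. Since $P$ meets $\pi^*J_C$ in a finite group, we have $\dim B=p+g$. Therefore
\[
 2\dim B-g_X=2g+\delta-1\ge g\,,
\]
and the number $m$ of Section \ref{sec:subtorus} equals $g$.

Let $Z_0$ be the given $P$-coset and $Z$ the $B$-coset containing it. The direct images of the members of $Z_0$ are self-dual, so all direct images along $Z$ have degree zero. By Theorem \ref{thm:subtorus}, (i), the asserted inequality holds on a dense open subset of $Z$. It is invariant under tensoring with elements of $f^*J_Y$, so we may take this subset to be invariant. As $Z=Z_0+f^*J_Y$, it meets $Z_0$ in a dense open subset.

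(ii) Every component of $\Nm^{-1}(\omega_h)$ has dimension $p$. By Proposition \ref{prop:isotropic}, the fiber $I_L$ of $I$ over a general $L$ is finite. Let $V$ be associated with such an $L$ and let $F\neq0$ be an isotropic subbundle. A section of $F\otimes N$ is an isotropic section of $V\otimes N$, so $W(F)\subset I_L$. If $\deg F\ge2-g$, then Lemma \ref{lem:W} gives $\dim W(F)\ge1$. This is a contradiction. \qed

\section{Twists by a Maximal Torus}
\label{sec:twists}
In this section $Y$ has arbitrary genus. To allow singular and reducible covers, we work with the torus that the cover defines.

\subsection{Semistable Twists}
Let $G$ be a connected semisimple group with maximal torus $H$, and let $G_{\ad}$ and $H_{\ad}$ be their quotients by the center of $G$. For a principal $G$-bundle $E$ on $Y$ we denote by $E_{\ad}$ the induced $G_{\ad}$-bundle. Let $T$ be a maximal torus in the generic fiber of $\Aut(E)$. It extends to a maximal torus of $\Aut(E)$ over a dense open subset $U\subset Y$.

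Let $y\in U$ and let $z$ be a local coordinate at $y$. On a small disc around $y$ we can trivialize $E$ so that $T$ becomes the constant torus $H$. Given a cocharacter $\lambda$ of $H_{\ad}$, we reglue $E_{\ad}$ at $y$ by means of $z^\lambda$. The result agrees with $E_{\ad}$ outside $y$. Since $z^\lambda$ commutes with $H$, the torus again extends over $U$, and the procedure can be repeated.

\begin{definition}
A $G$-bundle $E'$ is a \emph{$T$-twist} of $E$ if $E'_{\ad}$ arises from $E_{\ad}$ by finitely many such modifications.
\end{definition}

For a direct image $f_*L$ these modifications amount to tensoring $L$ with divisors on $X$.

\begin{theorem}\label{thm:twist}
Let $G$ be simply connected without factors of type $F_4$ or $G_2$. For every $G$-bundle $E$ and every maximal torus $T$ as above, some $T$-twist of $E$ is semistable.
\end{theorem}

\subsection{Simply Laced Groups}
Let $G$ be simple, simply connected and simply laced. We recall the facts that we need (see \cite{KNR,LS,Sor} and \cite{Fal}). The Picard group of the stack $\Bun_G$ has a positive generator $\mc{L}$. It has a non-zero section $\theta$, and all its sections vanish at unstable bundles. Regluing a given bundle $E$ at $y$ defines a surjective morphism
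\[
 \Gr_G\to\Bun_G\,,\qquad\gamma\mapsto E_\gamma\,,
\]
from the affine Grassmannian. The space of sections of the pullback of $\mc{L}$ is the dual of the basic representation $\mathbb{V}$ of the affine Lie algebra. Thus $\theta$ defines a non-zero linear form $\vartheta$ on $\mathbb{V}$. For a loop $\gamma$ with coefficients in a local Artin algebra, $\theta(E_\gamma)$ equals $\vartheta(\gamma v_0)$ up to a unit. Here $v_0$ is the vacuum vector, and $\gamma$ is lifted to the central extension.

Let $\mathfrak{h}$ be the Lie algebra of $H$ and set $\mathbb{S}:=\Sym(\mathfrak{h}\otimes z^{-1}\CC[z^{-1}])$. For $\mu\in X_*(H)$ let $v_\mu:=z^\mu v_0$, which is defined up to a scalar. The theorem of Frenkel and Kac \cite{FK} gives
\begin{equation}\label{eq:FK}
 \mathbb{V}=\bigoplus_{\mu\in X_*(H)}\mathbb{S}\cdot v_\mu\,.
\end{equation}
Its interpretation as a statement about restricting sections to the affine Grassmannian of $H$ can be found in \cite{Zhu}.

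\begin{proposition}\label{prop:ADE}
There is a $T$-twist of $E$ at which $\theta$ does not vanish.
\end{proposition}
\begin{proof}
Assume that $\theta$ vanishes at all $T$-twists. Fix $y\in U$ and a trivialization as above. For $\mu,\lambda_1,\ldots,\lambda_k\in X_*(H)$ we reglue $E$ along a small circle around $y$ with the loop
\[
 \gamma(a):=z^\mu\prod_{i=1}^k(1-a_i/z)^{\lambda_i}\,.
\]
This gives a holomorphic family of bundles, parametrized by $a$ in a neighborhood of $0\in\CC^k$. Each member is a $T$-twist, with modifications at the points $0,a_1,\ldots,a_k$. So $\theta$ vanishes on the family, and hence on all infinitesimal neighborhoods of $a=0$. We obtain the identity of formal power series
\[
 \vartheta\bigl(\Gamma_{\lambda_1}(a_1)\cdots\Gamma_{\lambda_k}(a_k)\,v_\mu\bigr)=0\,,\qquad
 \Gamma_\lambda(a):=\exp\Bigl(-\sum_{j\ge1}\frac{a^j}{j}\,\lambda\otimes z^{-j}\Bigr)\in\mathbb{S}[[a]]\,.
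\]
Taking logarithms shows that the coefficients of the series $\Gamma_\lambda$, $\lambda\in X_*(H)$, generate the algebra $\mathbb{S}$. Since $k\ge0$ is arbitrary, $\vartheta$ vanishes on $\mathbb{S}\cdot v_\mu$ for every $\mu$. By \eqref{eq:FK} we get $\vartheta=0$, a contradiction.
\end{proof}

\subsection{Elementary Modifications}
Let $G$ be $\Sp(2r)$ or $\Spin(2r+1)$, and let $V$ be the symplectic or orthogonal bundle defined by $E$. Denote by $\ell\subset V$ the subbundle whose generic fiber is the space of $T$-invariants. In the symplectic case $\ell=0$. In the orthogonal case $\ell$ is a non-isotropic line subbundle, so $\deg\ell\le0$. The modifications defined above do not change $\ell$.

\begin{lemma}\label{lem:kappa}
There is an even theta characteristic $\kappa$ on $Y$ with $H^0(\ell\otimes\kappa)=0$.
\end{lemma}
\begin{proof}
This is clear if $g=0$ or $\ell=0$. Otherwise, embed $\ell$ into a line bundle of degree zero. The functions $w\mapsto\theta[\kappa](2w)$, where $\kappa$ runs through the theta characteristics, form a basis of the theta functions of order four on $J_Y$. Each of them has the parity of $\kappa$. So those with $\kappa$ even span all even theta functions of order four. The latter include the squares of the theta functions of order two, which have no common zero. We now choose $w$ so that $2w$ represents our line bundle of degree zero.
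\end{proof}

\begin{lemma}\label{lem:step}
Let $\kappa$ be a theta characteristic with $H^0(\ell\otimes\kappa)=0$. If $k:=h^0(V\otimes\kappa)>0$, then a single modification by a cocharacter of $H_{\ad}$ yields a symplectic, respectively special orthogonal, bundle $V'$ with $h^0(V'\otimes\kappa)=k-1$. This holds whether or not the orthogonal bundle lifts to the spin group.
\end{lemma}
\begin{proof}
A non-zero section of $V\otimes\kappa$ does not lie in $\ell\otimes\kappa$. At a general point $y\in U$ it therefore has a non-zero component in the weight line of some non-zero weight. Near $y$, let $e_-$ generate this weight line and let $e_+$ generate the line of the opposite weight.

Define $V'$ by replacing $e_-$ with $ze_-$ and $e_+$ with $z^{-1}e_+$. Set $V^-:=V\cap V'$ and $V^+:=V+V'$. The form identifies $V^+$ with the dual of $V^-$. By the choice of $y$ we have $h^0(V^-\otimes\kappa)=k-1$. Since $\chi(V^-\otimes\kappa)=-1$, Serre duality gives
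\[
 h^0(V^+\otimes\kappa)=h^1(V^-\otimes\kappa)=k\,.
\]
Thus every section of $V^+\otimes\kappa$ lies in $V\otimes\kappa$. It follows that $H^0(V'\otimes\kappa)=H^0(V^-\otimes\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twist}}
The bundle $E$ and the torus $T$ decompose according to the simple factors of $G$, so we may assume that $G$ is simple. If $G$ is simply laced, the twist from Proposition \ref{prop:ADE} is semistable.

In types $B$ and $C$ we choose $\kappa$ as in Lemma \ref{lem:kappa} and apply Lemma \ref{lem:step} repeatedly. We arrive at a bundle $V'$ with $H^0(V'\otimes\kappa)=0$. By the Riemann--Roch theorem $V'$ has no subbundle of positive degree, so the corresponding principal bundle is semistable. In type $B$ we have
\[
 w_2(V')\equiv h^0(V'\otimes\kappa)+(2r+1)h^0(\kappa)\equiv0\pmod 2
\]
by Serre's formula \cite{Ser}. Hence $V'$ lifts to a $\Spin(2r+1)$-bundle, which is the desired twist. \qed

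\section{Examples}
\label{sec:examples}
\subsection{Sharpness}
The bound $2\dim B\ge g_X+2$ for stability in Theorem \ref{thm:subtorus}, (i), cannot be lowered. Let $h:C\to Y$ be any cover with $g\ge2$, let $\pi:X\to C$ be an \'etale double cover, and set $B:=\pi^*J_C$. Then $2\dim B=g_X+1$. For every line bundle $M$ on $C$ we have
\[
 f_*\pi^*M=h_*M\oplus h_*(M\otimes\eta)\,.
\]
For suitable $\deg M$ we thus obtain a $B$-coset along which all direct images have degree zero and are decomposable.

The hypothesis $g\ge2$ in Theorem \ref{thm:main} is necessary. For $g\le1$ every symplectic bundle has a line subbundle of non-negative degree by Lemma \ref{lem:W}, and such a subbundle is isotropic. Moreover, by a theorem of Holla and Narasimhan \cite{HN}, every $\SO(n)$-bundle with $n\ge3$ has an isotropic line subbundle of degree at least $-g$. So for these bundles the bound in Theorem \ref{thm:main}, (ii), is within one of the best possible.

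\subsection{Unitary Type}
Let $\sigma$ be an involution of $X$ with $2\delta$ fixed points, which covers an involution $\tau\neq\operatorname{id}$ of $Y$. This is the abelianization of bundles with $\tau^*V\cong V^\vee$. Let $P$ be the Prym variety of $\sigma$ and $g_0$ the genus of $Y/\tau$.

\begin{corollary}
Suppose $g\ge2$ and $2g_0+\delta\ge3$. If $L$ is general in a $P$-coset with $\deg f_*L=0$, then $f_*L$ is a stable vector bundle.
\end{corollary}
\begin{proof}
The pullback of the Prym variety of $\tau$ lies in $P$, while the pullback of $J_{Y/\tau}$ meets $P$ in a finite group. Hence $B:=P+f^*J_Y$ satisfies $2\dim B-g_X=2g_0+\delta-1\ge2$. We apply Theorem \ref{thm:subtorus}, (i), and pass to the $P$-coset as in the proof of Theorem \ref{thm:main}, (i).
\end{proof}

\subsection{Singular Hitchin Fibers}
Let $M$ be any line bundle on $Y$ and let $G$ be as in Theorem \ref{thm:twist}.

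\begin{corollary}
Let $E$ be a $G$-bundle and let $\varphi\in H^0(\ad(E)\otimes M)$ be generically regular semisimple. Then there is a pair $(E',\varphi')$ with $E'$ semistable, which is isomorphic to $(E,\varphi)$ on the formal neighborhood of every point of $Y$. In particular, both pairs lie in the same Hitchin fiber.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:twist} to the centralizer $T$ of $\varphi$ at the generic point. The regluing loops commute with $\varphi$. So $\varphi$ extends to every twist, and its local isomorphism type does not change.
\end{proof}

\end{document}
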